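\documentclass[12pt]{article}
\usepackage[margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{Rolling back at no extra cost: tight size-Ramsey bounds for long subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Dragani\'c, Krivelevich and Nenadov proved that logarithmically long subdivisions of bounded degree graphs have linear size-Ramsey numbers. We determine these numbers up to an absolute constant factor, with no restriction on the degrees. Let $H^\sigma$ be a connected subdivision with $n\ge n_0(k)$ vertices and maximum degree $D$, in which every edge has been replaced by a path of length at least $\log n$. We prove the following.
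\begin{itemize}
\item If $H^\sigma$ is bipartite, its $k$-color size-Ramsey number is $\Theta(k^2(D+\log k)n)$.
\item If $H^\sigma$ is not bipartite, its $k$-color size-Ramsey number is $\Theta(4^k(D+k)n)$.
\end{itemize}
In particular, long odd cycles have size-Ramsey number $\Theta(k4^kn)$, where previously only $e^{\Theta(k)}n$ was known. The main tool is a version of the Friedman--Pippenger method with roll-backs that can also absorb vertices found by other means.
\end{abstract}

\section{Introduction}

How many edges must a graph have if, however they are colored, one color contains a given graph? When the answer is linear in the order of the target, the host is sparse, and the question becomes one about embeddings into sparse expanders. A basic tool here is the tree embedding theorem of Friedman and Pippenger \cite{FP}. Dragani\'c, Krivelevich and Nenadov \cite{DKN} combined it with a \emph{roll-back} step, an idea of Johannsen also used by Montgomery \cite{Mont}, in order to embed graphs with many long cycles.

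Their method closes a cycle by finding an edge, or a path of length two, between two large sets. Hosts with the smallest possible number of edges need not offer such short connections in any one color. In this paper we develop a form of the method that works in these hosts, and we complement it with matching lower bounds.

\subsection{Size-Ramsey numbers of subdivided graphs}

The \emph{size-Ramsey number} $\hat R_k(J)$, defined by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, is the least number of edges in a graph all of whose $k$-edge-colorings contain a monochromatic copy of $J$. For fixed $k$ it is linear in $v(J)$ for paths \cite{Beck}, bounded degree trees \cite{FP} and cycles \cite{HKL}, but not for all graphs of maximum degree three \cite{RS}.

For a graph $H$ and $\sigma\colon E(H)\to\mathbb N$, the \emph{subdivision} $H^\sigma$ arises by replacing the edges $e$ of $H$ with internally disjoint paths of lengths $\sigma(e)$. Write $n=v(H^\sigma)$. Pak \cite{Pak} conjectured that $\hat R_k(H^\sigma)=O_{k,D}(n)$ if $\Delta(H)\le D$ and the paths have length at least a large multiple of $\log n$. This was proved in \cite{DKN}, for lengths at least $\delta\log n$ with any fixed $\delta>0$. That proof uses the sparse regularity lemma, so the constant it gives is enormous.

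The best constants known to us are due to Javadi, Kohayakawa and Miralaei \cite{JKM1,JKM2}. For suitable logarithmic lower bounds on $\sigma$, they showed that $\hat R_k(H^\sigma)/n$ is at most
\[
O\big(2^{34k}k^6(\log k)^5D^5\log D\big),\qquad O\big(k^{34}D^5\log D\big),\qquad k^{400D\log D},
\]
respectively in general, when every $\sigma(e)$ is even, and when $H^\sigma$ is bipartite.

More is known for paths and cycles. Krivelevich \cite{Kri} and Beke, Li and Sahasrabudhe \cite{BLS} proved the upper and the lower bound in $\hat R_k(P_n)=\Theta(k^2n\log k)$. Wang and Wang \cite{WW} obtained the same order for even cycles. For long odd cycles, the lower bound $\Omega(2^kn)$ of Javadi and Miralaei \cite{JM} and the upper bound $e^{O(k)}n$ of Brada\v{c}, Dragani\'c and Sudakov \cite{BDS} leave the base of the exponential open.

Our main result gives the order of magnitude for every large connected long subdivision.

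\begin{mainthm}\label{thm:main}
For every $k\ge2$ there is $n_0$ such that the following holds. Let $H^\sigma$ be a connected subdivision with $n\ge n_0$ vertices and maximum degree $D$, such that $\sigma(e)\ge\log n$ for all $e\in E(H)$. Then
\[
\hat R_k(H^\sigma)=\begin{cases}
\Theta\big(k^2(D+\log k)\,n\big)&\text{if $H^\sigma$ is bipartite,}\\[2pt]
\Theta\big(4^k(D+k)\,n\big)&\text{otherwise,}
\end{cases}
\]
where the implied constants are absolute.
\end{mainthm}

Since $n_0$ does not depend on $D$, the degree may be as large as order $n/\log n$. Taking $H$ to be a triangle gives $\hat R_k(C_n)=\Theta(k4^kn)$ for large odd $n$.

Wang and Wang \cite{WW} conjectured that even subdivisions of a fixed graph, with paths of length $\Omega(\log k)$, have size-Ramsey number of order $k^2n\log k$. Theorem~\ref{thm:main} confirms this order when $n\ge n_0(k)$ and the paths have length at least $\log n$. It does not cover the full range of their conjecture. Likewise, the results of \cite{BLS,WW} on paths and even cycles hold for much smaller $n$ than ours.

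\subsection{Universality and lower bounds}

Theorem~\ref{thm:main} follows from two more general statements. A graph is \emph{$k$-partition universal} for a family if in each of its $k$-edge-colorings a single color contains every member of the family.

\begin{restatable}{mainthm}{Upper}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all integers $k,K\ge2$, $D\ge1$ and $n\ge n_0(k,K)$. Consider the subdivisions $H^\sigma$ with $\Delta(H)\le D$ and $v(H^\sigma)\le n$.
\begin{enumerate}[(i)]
\item Some graph with at most $Ck^2(D+K\log k)n$ edges is $k$-partition universal for those which are bipartite and have $\sigma(e)\ge2\log_Kn$ for all $e$.
\item Some graph with at most $C4^k(D+Kk)n$ edges is $k$-partition universal for those which have $\sigma(e)\ge4\log_Kn$ for all $e$.
\end{enumerate}
\end{restatable}

The choice $K=\lceil e^{4/\delta}\rceil$ covers the range $\sigma\ge\delta\log n$ of \cite{DKN}, although our host is a random graph rather than an arbitrary uniform one. For fixed $D\ge2$ and $\sigma\ge2\log_Dn$, the choices $K=D$ and $K=D^2$ give $O(k^2D\log k)\,n$ in the bipartite case and $O(k4^kD^2)\,n$ in general. For large $n$, this improves all three bounds of \cite{JKM1,JKM2} in their own ranges of $\sigma$.

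Let $\tau(J)$ be the smallest size of a vertex cover of $J$.

\begin{restatable}{mainthm}{Lower}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for every $k\ge2$ and every connected graph $J$ with $n\ge n_0(k)$ vertices and maximum degree $D$.
\begin{enumerate}[(i)]
\item If $\tau(J)\ge n/4$, then $\hat R_k(J)\ge ck^2(D+\log k)n$.
\item If $J$ is not bipartite, then $\hat R_k(J)\ge c4^k(D+k)n$.
\end{enumerate}
\end{restatable}

Part (i) is an adaptation of known arguments. The term $k^2Dn$ comes from separating high and low degrees, as in \cite{Kri,DeB}, and the term $k^2n\log k$ from the method of \cite{BLS}. The main new point among the lower bounds is the term $k4^kn$ in (ii).

To deduce Theorem~\ref{thm:main}, apply Theorem~\ref{thm:upper} with $K=55>e^4$, and apply Theorem~\ref{thm:lower}. Part (i) of the latter is available because the interiors of the subdividing paths contain a matching of size $\sum_e\lfloor(\sigma(e)-1)/2\rfloor\ge(n-1)/3\ge n/4$.

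\subsection{Outline of the paper and notation}

Section~\ref{sec:tools} contains the embedding tools. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. One standard proof is deferred to the Appendix.

\paragraph{Notation.} We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$. The set $\Gamma_F(X)$ consists of all vertices with a neighbor in $X$, so it may intersect $X$. A set \emph{spans} the edges with both ends in it. Logarithms without a base are natural. For a binomial variable $Z$ with mean $\mu$, we use the bounds
\[
\Pr(Z\ge a)\le(e\mu/a)^a\quad(a\ge\mu),\qquad \Pr(Z\le\mu/2)\le e^{-\mu/8}.
\]

\section{Friedman--Pippenger type embedding tools}\label{sec:tools}

\subsection{Extensions, roll-backs and insertions}

In this subsection $b\ge2$ and $s\ge1$ are integers, and $F$ is a graph satisfying
\begin{equation}\label{eq:exp}
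|\Gamma_F(X)|\ge10b|X|\qquad\text{whenever }|X|\le2s.
\end{equation}
We work with forests $T\subseteq F$ in which every component has a root. Let $c_T(v)$ be the number of children of $v$, with $c_T(v)=0$ for $v\notin V(T)$. The next definition is the invariant of \cite{FP}, with children counted in place of neighbors, much as in \cite{FFP}.

\begin{Definition}
A rooted forest $T\subseteq F$ is \emph{good} if, for all $X\subseteq V(F)$ with $|X|\le2s$,
\[
f_T(X):=|\Gamma_F(X)\setminus V(T)|-\sum_{v\in X}\big(b-c_T(v)\big)\ge0.
\]
\end{Definition}

The function $f_T$ is submodular, since its first term is submodular and its second is modular. By \eqref{eq:exp},
\begin{equation}\label{eq:slack}
f_T(X)\ge9b|X|-v(T)\qquad\text{whenever }|X|\le2s.
\end{equation}
In particular, the empty forest is good. If $T'$ is obtained by giving $v\in V(T)$ a new child $w$, then
\begin{equation}\label{eq:change}
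f_{T'}(X)=f_T(X)-\mathbf 1[w\in\Gamma_F(X)]+\mathbf 1[v\in X].
\end{equation}
The first two lemmas are the familiar extension and roll-back steps \cite{FP,DKN}. The former is proved in the Appendix.

\begin{lemma}\label{lem:extend}
If $T$ is good, $v(T)\le8bs$, and $v\in V(T)$ has fewer than $b$ children, then $v$ can be given a new child so that the forest remains good.
\end{lemma}

\begin{lemma}\label{lem:roll}
Deleting a childless vertex from a good forest leaves a good forest.
\end{lemma}
\begin{proof}
Deleting an isolated root cannot decrease $f_T(X)$. For a vertex $w$ with parent $v$, use \eqref{eq:change} and the fact that $v\in X$ implies $w\in\Gamma_F(X)$.
\end{proof}

Lemma~\ref{lem:extend} gives no control over where the new vertex lands. The next lemma lets us add vertices of our own choosing. To \emph{insert} a set means to add its elements to the forest as isolated roots.

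\begin{lemma}\label{lem:insert}
Let $T$ be good with $v(T)\le8bs$. There is a set $W\supseteq V(T)$ with $|W|\le2v(T)$ and the following property. If $P\subseteq V(F)\setminus W$ and every vertex of $F$ has at most two neighbors in $P$, then inserting $P$ into $T$ gives a good forest.
\end{lemma}

We call $W$ the \emph{blocking set} of $T$.

\begin{proof}
Put $g(X)=f_T(X)-2|X|$. This function is submodular, and \eqref{eq:slack} gives $g(X)\ge8b|X|-v(T)$ for $|X|\le2s$. Let $Z$ minimize $g$ among sets of size at most $2s$. Since $g(Z)\le g(\emptyset)=0$, we have $|Z|\le v(T)/(8b)\le s$ and
\[
|\Gamma_F(Z)\setminus V(T)|\le(b+2)|Z|\le v(T).
\]
Take $W=V(T)\cup\Gamma_F(Z)$, and let $T'$ result from inserting a set $P$ as in the statement. No vertex of $Z$ has a neighbor in $P$, so
\[
f_{T'}(X)\ge f_T(X)-2|X\setminus Z|=g(X)+2|X\cap Z|.
\]
If $s<|X|\le2s$, then $g(X)\ge0$ and we are done. If $|X|\le s$, then $g(X\cup Z)\ge g(Z)$, and submodularity gives $g(X)\ge g(X\cap Z)$. Hence $f_{T'}(X)\ge f_T(X\cap Z)\ge0$.
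\end{proof}

\subsection{Connections of a prescribed length}

A walk is \emph{non-backtracking} if it never uses the same edge in two consecutive steps. Such a walk is a path if its length is less than the girth. The following lemma produces these walks with an exact length, under a weak connectivity assumption.

\begin{lemma}\label{lem:walk}
Let $m>0$, and let $F$ be a bipartite graph with classes $V_0,V_1$, minimum degree at least $3$ and at least $4m$ edges. Suppose that whenever $S$ and $V(F)\setminus S$ both span at least $m$ edges, at least $m$ edges run between them. Let $A\subseteq V_0$ and $B\subseteq V_1$ each meet at least $m$ edges. Then for every odd $j\ge3e(F)/m+1$ there is a non-backtracking walk of length $2j-1$ from $A$ to $B$.
\end{lemma}
\begin{proof}
Let $A_i$ and $E_i$ be the sets of last vertices and last edges of the non-backtracking walks of length $i\ge1$ that start in $A$. Then $|E_1|\ge m$. The set $A_i$ lies in one class, and every edge of $E_i\cup E_{i+1}$ has exactly one end in $A_i$.

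Consider $v\in A_i$. If $v$ meets at least two edges of $E_i$, then all edges at $v$ belong to $E_{i+1}$. If it meets exactly one, then precisely the other $\deg(v)-1$ edges at $v$ belong to $E_{i+1}$. In both cases all edges at $v$ lie in $E_i\cup E_{i+1}$. Using $\deg(v)\le3(\deg(v)-2)$ in the second case and summing over $v$, we get
\begin{equation}\label{eq:sym}
|E_i\triangle E_{i+1}|\le3\big(|E_{i+1}|-|E_i|\big).
\end{equation}
In particular, $|E_i|$ is non-decreasing.

We claim that $|E_{i+2}|\le e(F)/2$ implies $|E_{i+2}|\ge|E_i|+m/3$. Otherwise, by \eqref{eq:sym}, the set $E^*=(E_i\cup E_{i+2})\setminus E_{i+1}$ has fewer than $m$ edges. The set $S=A_i\cup A_{i+1}$ spans all of $E_{i+1}$, and every edge meeting $S$ lies in $E_{i+1}\cup E^*$. Thus $S$ spans at least $m$ edges, its complement spans at least $e(F)/2-m\ge m$ edges, and fewer than $m$ edges run between them. This contradiction proves the claim.

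If $|E_j|\le e(F)/2$, the claim would give $|E_j|\ge m+(j-1)m/6>e(F)/2$. Hence $|E_j|>e(F)/2$, and the same holds for walks starting in $B$. So some edge is the last edge of a walk of length $j$ from $A$ and of one from $B$. The two walks end in different classes, so they traverse this edge in opposite directions. Gluing them along it gives the required walk.
\end{proof}

\section{Applications and lower bounds}

\subsection{Size-Ramsey numbers of long subdivisions}\label{sec:upper}

We treat both parts of Theorem~\ref{thm:upper} together, with $q=k$ for (i) and $q=2^k$ for (ii). We may assume $D\le n$. Set $\kappa=10^5$ and
\begin{gather*}
b=10K,\qquad s=\lceil n/b\rceil,\qquad t=100n,\qquad N=\kappa qt,\qquad
\gamma=88b\lceil\log_2(400\kappa q)\rceil,\\
p_0=\frac{\gamma}{100t},\qquad \lambda=24\kappa^2q^2+1,\qquad \rho=4k\kappa q.
\end{gather*}
Note that $\gamma=\Theta(K\log q)$, and that $\gamma,\lambda,\rho$ do not depend on $n$ or $D$. Asymptotic notation in $n$ refers to fixed $k$ and $K$.

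\subsubsection{Preliminaries}

\noindent\textbf{The host graph}

\smallskip
The host is a random graph. Once it has been colored, we pass to a random subgraph whose density does not depend on $D$. All edges of $H^\sigma$, except those at the vertices of $H$, will be found in this subgraph. As in \cite{Kri}, expansion will come from local sparsity.

\begin{lemma}\label{lem:host}
There is a graph $G$ with $N$ vertices and at most $\kappa^2q^2(\gamma+700D)n$ edges such that, for every $k$-edge-coloring of $G$, some spanning subgraph $G_0$ has the following properties.
\begin{enumerate}[(H1)]
\item If $\emptyset\ne X\subseteq Y$ and $|Y|\le\min\{11b|X|,2t\}$, then fewer than $\gamma|X|/8$ edges of $G_0[Y]$ meet $X$. In particular, a non-empty set $X$ with $|X|\le2t$ spans fewer than $\gamma|X|/8$ edges of $G_0$.
\item Every set $S$ with $|S|\ge N/(4q)$ spans at least $p_0|S|^2/5$ edges of $G_0$.
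\item The girth of $G_0$ exceeds $\lambda+2\rho+2$, and $e(G_0)\le\kappa^2q^2\gamma n$.
\item Let $S_0,S_1$ be disjoint sets whose union $S$ has size at least $t$. If $G_0$ has at least $\gamma|S|/4$ edges of color $i$ between them, then $G$ has at least $7D|S|$ such edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G\sim G(N,p)$ with $p=(\gamma+700D)/(100t)$. Form $G'$ by keeping each edge of $G$ independently with probability $p_0/p$, so that $G'\sim G(N,p_0)$.

For (H1), fix $y=|Y|\le2t$ and put $z=4t/y\ge2$. There are at most $(2eN/y)^y\le(2\kappa qz)^y$ choices of $(X,Y)$. Each violates (H1) in $G'$ with probability at most
\[
(8eyp_0/\gamma)^{\gamma|X|/8}\le z^{-\gamma y/(88b)}\le(200\kappa qz)^{-y}.
\]
So (H1) fails with probability at most $\sum_{y\ge1}100^{-y}=1/99$.

For $y\ge N/(4q)$ there are at most $(4eq)^y$ sets of size $y$. Each spans fewer than $0.24p_0y^2$ edges with probability at most $e^{-p_0y^2/17}\le e^{-14\gamma y}$. Hence with probability $1-o(1)$ there is no such set.

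The expected number of cycles of length at most $\lambda+2\rho+2$ in $G'$ is $O(1)$. With probability $1-o(1)$ there are at most $\log n$ of them, and $e(G')\le p_0N^2=\kappa^2q^2\gamma n$.

Let $\mathcal E$ be the event that $G'$ has all the properties just listed. Then $\Pr(\mathcal E)\ge0.98$. By Markov's inequality we can fix $G$ with $e(G)\le pN^2$ and $\Pr(\mathcal E\mid G)\ge1/2$.

Now fix a coloring of $G$. Suppose $G$ has fewer than $7D|S|$ edges of color $i$ between $S_0$ and $S_1$. The expected number of them kept in $G'$ is at most $\gamma|S|/100$, so at least $\gamma|S|/4$ are kept with probability at most $2^{-\gamma|S|/4}$. For each size $y\ge t$ there are at most $k(2e\kappa q)^y$ choices of $(i,S_0,S_1)$. Thus $G'$ satisfies (H4) with probability $1-o(1)$.

Choose $G'$ satisfying both $\mathcal E$ and (H4). Deleting an edge from each of its at most $\log n$ short cycles gives $G_0$.
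\end{proof}

Fix $G$, a coloring, and $G_0$ for the rest of Section~\ref{sec:upper}.

\medskip
\noindent\textbf{Cores}

\smallskip
The following notion comes from Mader's argument \cite{Mader} for finding highly connected subgraphs. The cleaning step in part (b) below is standard; see \cite{GiHu} for a related use.

\begin{Definition}
A \emph{core} is a bipartite subgraph $F\subseteq G_0$ such that $v(F)>2t$, $e(F)>\gamma(v(F)-t)$, and $e(F[S])\le\gamma(|S|-t)$ for every $S\subsetneq V(F)$ with $|S|\ge2t$.
\end{Definition}

\begin{lemma}\label{lem:core}
Every subgraph of $G_0$ with average degree at least $4\gamma$ contains a core. Every core $F$, with classes $V_0,V_1$, has the following properties.
\begin{enumerate}[(a)]
\item $F$ satisfies \eqref{eq:exp}.
\item Every $W\subseteq V(F)$ with $|W|\le20n$ lies in a set $W'$ with $|W'|\le2|W|$ such that $F-W'$ has minimum degree at least $\gamma/2$.
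\item If $|W|\le6n$, and $A\subseteq V_0$ and $B\subseteq V_1$ have size at least $13n$, then $F-W$ contains a path of length exactly $\lambda$ from $A$ to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to a spanning bipartite subgraph with average degree at least $2\gamma$. By (H1) it has more than $2t$ vertices. Take a minimal induced subgraph $F$ of it with $v(F)\ge2t$ and $e(F)>\gamma(v(F)-t)$. Property (H1) excludes $v(F)=2t$, so $F$ is a core.

Applying the definition of a core to $S=V(F)\setminus\{v\}$ shows that its minimum degree exceeds $\gamma$.

(a) If $X$ violates \eqref{eq:exp}, then $Y=X\cup\Gamma_F(X)$ has size at most $11b|X|\le22bs\le2t$. At least $\gamma|X|/2$ edges of $F[Y]$ meet $X$, contrary to (H1).

(b) Assume $W\ne\emptyset$. Starting from $W$, keep adding vertices that have at least $\gamma/2$ neighbors in the current set. After $|W|$ additions we would have $2|W|\le2t$ vertices spanning at least $\gamma|W|/2$ edges, contrary to (H1). So the process stops earlier, at a suitable set $W'$.

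(c) Take $W'$ from (b), and put $F'=F-W'$ and $m=\gamma n/4$. We check the assumptions of Lemma~\ref{lem:walk} for $F'$. We have $e(F')\ge\gamma t/4\ge4m$. Each of $A\setminus W'$ and $B\setminus W'$ has at least $n$ vertices, and so meets at least $m$ edges.

Partition $V(F')$ into sets $S,S'$ that each span at least $m$ edges, with $|S|\le|S'|$. Let $z$ be the number of edges between them. By (H1), $|S|\ge n$. If $|S|\le2t$, then (H1) gives $z\ge\gamma|S|/2-\gamma|S|/4\ge m$. If $|S|>2t$, then
\[
\gamma(v(F)-t)<e(F[S\cup W'])+e(F[S'\cup W'])+z\le\gamma(v(F)+|W'|-2t)+z,
\]
so $z>\gamma(t-|W'|)\ge m$.

By (H3), Lemma~\ref{lem:walk} applies with $j=12\kappa^2q^2+1$. It gives a non-backtracking walk of length $\lambda$, which is a path by the girth condition.
\end{proof}

\noindent\textbf{Ears}

\smallskip
Cores are bipartite, so for part (ii) we need a way to change parity. Let $F$ be a core with classes $V_0,V_1$. An \emph{ear} of $F$ is a path in $G_0$ of length $\mu$, with $1\le\mu\le2\rho+1$, whose ends lie in $V_\alpha$ and $V_\beta$ with $\mu+\alpha+\beta$ odd, and whose interior avoids $V(F)$.

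\begin{lemma}\label{lem:ears}
If $q=2^k$, then some color contains a core together with at least $m_0=t/(8k(\rho+1))$ vertex-disjoint ears of it.
\end{lemma}

Splitting each color into a bipartite part and a sparse part goes back to work on Ramsey numbers of odd cycles \cite{LSS}; see also \cite{JS}, where vertices are indexed by subcubes. Ball growing is used for a similar purpose in \cite{GHunter}. The random labeling at the end of our proof avoids the factor $k$ lost by a direct pigeonhole argument.

\begin{proof}
Suppose not. We first decompose each color $i$. Let $J$ be the spanning subgraph of $G_0$ in color $i$, and repeat the following step as long as $J$ contains a core $F$.

Take a maximal family of disjoint ears of $F$ in $J$, and let $Z$ be the set of their vertices. Then $|Z|\le t/(4k)$. Let $B_r$ be the set of vertices within distance $r$ of $V(F)\setminus Z$ in $J-Z$. Since $|B_0|\ge t$ and $\rho t/(4k)=N$, some $r<\rho$ satisfies $|B_{r+1}\setminus B_r|\le|B_r|/(4k)$.

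We claim that $J[B_r]$ is bipartite. Take a breadth-first search forest in $J-Z$ with root set $B_0$. Give a vertex at depth $d$ below a root in $V_\alpha$ the parity of $d+\alpha$. An edge joining vertices of equal parity in one tree would close a cycle of length at most $2\rho+1$, contrary to (H3). Such an edge between different trees would give an ear disjoint from $Z$, contrary to maximality. This proves the claim.

Call $B_r$ a \emph{piece}, and \emph{discard} the set $Z\cup(B_{r+1}\setminus B_r)$, which has size at most $|B_r|/(2k)$. Delete both sets from $J$. This ends the step.

Let $S_i$ be the vertex set that remains when the process stops. At most $N/(2k)$ vertices have been discarded. Every edge of color $i$ in $G_0$ with no discarded end lies inside a piece or inside $S_i$. By Lemma~\ref{lem:core}, every subgraph of color $i$ in $G_0[S_i]$ has average degree below $4\gamma$. We may therefore orient the edges of color $i$ in $G_0[S_i]$ with all out-degrees at most $4\gamma$.

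Let $V'$ be the set of vertices discarded in no color, so $|V'|\ge N/2$. Give each $v\in V'$ a label $x(v)\in\{0,1\}^k$ as follows. If $v$ lies in a piece of color $i$, then $x_i(v)$ is its parity there. If $v\in S_i$, then $x_i(v)$ is an independent uniformly random bit.

An edge of color $i$ whose ends have the same label must lie inside $S_i$, and is thus oriented. If $v$ belongs to exactly $j$ of the sets $S_i$, it has at most $4\gamma j$ out-neighbors in total. Each of them shares its label with probability at most $2^{-j}$. As $j2^{-j}\le1/2$, for some labeling at most $2\gamma N$ edges of $G_0$ have equally labeled ends.

On the other hand, the label classes of size at least $N/(4q)$ cover at least $N/4$ vertices. By (H2) they span at least
\[
\frac{p_0}{5}\cdot\frac N{4q}\cdot\frac N4=\frac{\kappa\gamma N}{8000}>2\gamma N
\]
edges, a contradiction.
\end{proof}

We can now prove the upper bounds, which we recall.
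\Upper*

\subsubsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The graph $G$ has the required number of edges. In case (i), (H2) gives $e(G_0)\ge200k\gamma N$, so by Lemma~\ref{lem:core} some color $i$ contains a core $F$. In case (ii), take a color $i$, a core $F$ and its ears from Lemma~\ref{lem:ears}. Let $V_0,V_1$ be the classes of $F$. We show that color $i$ contains every admissible $H^\sigma$.

All forests below lie in $F$. They will have at most $6n\le8bs$ vertices, so Lemmas~\ref{lem:extend}--\ref{lem:insert} apply. Put
\[
h=\lceil\log_b(2s)\rceil\le\log_{10K}n+1,\qquad \ell_*=2h+\lambda+2.
\]

\begin{claim}\label{cl:star}
Let $T$ be good with $v(T)\le n$, let $0\le r\le D$, and let $\alpha\in\{0,1\}$. Then $G-V(T)$ contains a star of color $i$, with center in $V_\alpha$ and $r$ leaves in $V_{1-\alpha}$, whose vertex set can be inserted into $T$ keeping it good.
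\end{claim}
\begin{proof}
By Lemma~\ref{lem:roll} we may assume $r\ge1$. Let $j=\lceil n/r\rceil$, so that $n\le jr\le2n$.

We first choose $j$ disjoint stars with $7r$ leaves each, inserting only their centers. At each step the current blocking set has at most $4n$ vertices, and the earlier stars have at most $16n$. Apply Lemma~\ref{lem:core}(b) to the union of these sets. The remaining set $S\subseteq V(F)$ has size at least $t$ and spans at least $\gamma|S|/4$ edges of $F$. By (H4), $G$ has at least $7D|S|$ edges of color $i$ between $S\cap V_0$ and $S\cap V_1$. These edges contain a subgraph of minimum degree at least $7D$, which provides the next star. Its center can be inserted by Lemma~\ref{lem:insert}.

Now insert leaves one at a time, at most $r$ from each star, for as long as this can be done keeping the forest good. The resulting forest has at most $n+j+jr\le3jr$ vertices. Its blocking set has at most $6jr$ vertices, and so misses one of the $7jr$ leaves. This leaf could be inserted, so its star already has $r$ inserted leaves. Keep these leaves and their center, and delete the other new roots by Lemma~\ref{lem:roll}.
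\end{proof}

\begin{claim}\label{cl:path}
Let $T$ be good with $v(T)\le n$. Let $x\in V_\alpha$ and $y\in V_\beta$ be distinct childless vertices of $T$, and let $\ell_*\le\ell\le n$ with $\ell\equiv\alpha+\beta\pmod2$. Then $F$ contains an $x$--$y$ path $P$ of length $\ell$ whose interior avoids $T$. Moreover, $T$ extends to a good forest on $V(T)\cup V(P)$ in which no vertex of $T$ other than $x$ and $y$ has a new child.
\end{claim}
\begin{proof}
Consider a rooted tree of depth $h$ with $\lceil2s/b^{h-d}\rceil$ vertices at each depth $d$, and with at most $b$ children per vertex. It has $2s$ vertices at depth $h$, and at most $3s\le n/2$ vertices in all.

Using Lemma~\ref{lem:extend}, grow a path of length $\ell-\ell_*$ from $x$, followed by a copy of this tree. Grow another copy directly from $y$. Let $L_x$ and $L_y$ be the last levels of the two copies. The forest now has at most $3n$ vertices, so its blocking set $W$ has at most $6n$.

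By \eqref{eq:exp}, each of $\Gamma_F(L_x)$ and $\Gamma_F(L_y)$ has at least $20n$ vertices. They lie in opposite classes, because $\alpha+\beta+\ell-\ell_*$ is odd. Lemma~\ref{lem:core}(c) gives a path $P'$ of length $\lambda$ between them in $F-W$. By the girth condition, every vertex has at most two neighbors on $P'$. So we may insert $V(P')$ by Lemma~\ref{lem:insert}.

The ends of $P'$ have neighbors $x^*\in L_x$ and $y^*\in L_y$. Together with the forest paths from $x$ to $x^*$ and from $y$ to $y^*$, this gives a path $P$ of length $(\ell-\ell_*)+2h+2+\lambda=\ell$. Roll back all new vertices outside $P$, deepest first, using Lemma~\ref{lem:roll}.
\end{proof}

We embed $H^\sigma$ in three stages, starting from the empty forest. Between applications of the claims, the vertices of the forest represent distinct vertices of $H^\sigma$, so there are at most $n$ of them.

\paragraph{Reserve ears.} In case (ii), call $e\in E(H)$ \emph{special} if $\sigma(e)$ is odd. In case (i), no edge is special. The number $m$ of special edges is at most $n/(\min\sigma-1)=o(n)$, so $4m<m_0$. For each special edge in turn, choose an ear with both ends outside the current blocking set, and insert these ends. This is possible because the blocking set has fewer than $4m$ vertices and the ears are disjoint.

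\paragraph{Embed the stars.} For each $v\in V(H)$, use Claim~\ref{cl:star} to insert a star with $\deg_H(v)$ leaves. Its center represents $v$, and its leaves are assigned to the edges of $H$ at $v$. In case (i), choose the classes of the centers according to a proper $2$-coloring of $H^\sigma$. In case (ii), put all centers in $V_0$.

\paragraph{Connect.} Process the edges $e$ of $H$ one by one. The two leaves $x,y$ assigned to $e$ are still childless, and must be joined by a path of length $\sigma(e)-2$. If $e$ is not special, this length has the parity required by Claim~\ref{cl:path}. It is at least $\ell_*$ for large $n$, since $\sigma(e)\ge2\log_Kn$. So the claim provides the path.

If $e$ is special, then $x,y\in V_1$. Let its ear have length $\mu$ and ends $x'\in V_\alpha$ and $y'\in V_\beta$. Choose $\ell_1\in\{\ell_*,\ell_*+1\}$ with $\ell_1\equiv1+\alpha\pmod2$, and put $\ell_2=\sigma(e)-2-\mu-\ell_1$. Since $\mu+\alpha+\beta$ is odd, $\ell_2\equiv1+\beta\pmod2$. Since $\sigma(e)\ge4\log_Kn$ and $\mu\le2\rho+1$, we have $\ell_2\ge\ell_*$ for large $n$. Apply Claim~\ref{cl:path} to join $x$ to $x'$ with length $\ell_1$, and then $y$ to $y'$ with length $\ell_2$.

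The interiors of the ears are pairwise disjoint and avoid $V(F)$, while all other chosen vertices are distinct vertices of $F$. We have therefore built a copy of $H^\sigma$ in color $i$.
\end{proof}

\subsection{Colorings of graphs with few edges}\label{sec:lower}

\subsubsection{Preliminaries}

The terms $k^2n\log k$ and $k4^kn$ come from two partition lemmas, one for edges and one for vertices. Call a graph \emph{$\nu$-light} if each of its components has a vertex cover of size at most $\nu$. The first lemma adapts the balls-into-bins argument of Beke, Li and Sahasrabudhe \cite{BLS}. We give a proof because our target graphs need not contain long paths.

\begin{lemma}\label{lem:edges}
There is an absolute constant $C_1$ such that, if $r\ge2$ is a power of $2$ and $\nu\ge\nu_0(r)$ is an integer, then every graph with at most $r^2\nu\log r$ edges is a union of at most $C_1r$ $\nu$-light graphs.
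\end{lemma}
\begin{proof}
For bounded $r$, split the graph into $O(1)$ graphs with at most $\nu$ edges each. For large $r$, we show that $O(r)$ light graphs cover all but an eighth of the edges. Since $(r/2)^2\log(r/2)\ge\frac18r^2\log r$, the lemma then follows by induction.

Order the vertices by non-increasing degree, and let each edge be \emph{owned} by its later end. At most $2r\nu$ vertices have degree above $r\log r$, so their edges are covered by $2r$ light graphs. The edges owned by vertices of degree at most $r$ split into $r$ graphs in which each vertex owns at most one edge. These are forests, and each is a union of two star forests, which are light.

Every other edge has an owner of degree in $(r\log r/L,\,2r\log r/L]$ for some $L\in\{2,4,8,\dots\}$ with $L<2\log r$. Fix $L$, and let $E'$ be any set of such edges. We show that $E'$ contains a light graph with at least $\sqrt L|E'|/(200r)$ edges. Repeating this $\lceil600r/\sqrt L\rceil$ times leaves at most an eighth of the edges for this $L$, and summing over $L$ finishes the proof.

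The edges of $E'$ lie inside the set $U$ of vertices of degree above $r\log r/L$, and $|U|\le2Lr\nu$. Each vertex owns at most $d=\lfloor2r\log r/L\rfloor$ of them, where $d\ge\max\{r,r\log r/L\}$. Put $Q=8Lr$. Independently for each vertex of $U$, assign each label in $\{1,\dots,Q\}$ with probability $1/(2Q)$, and no label with probability $1/2$.

Every unlabeled vertex $v$ picks a most frequent label among the other ends of the edges of $E'$ it owns. It selects those of its owned edges that lead to this label. Each non-trivial component of the selected graph is covered by a single label class. These classes have expected size at most $\nu/8$, so the selected graph is light with probability tending to $1$ as $\nu\to\infty$.

Let $M(d')$ be the largest number of equally labeled vertices among $d'$ given ones. Put
\[
\ell=\Big\lfloor\frac{\log r}{10\sqrt L}\Big\rfloor\ge\frac{\log r}{20\sqrt L}.
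\]
Among $d$ given vertices, reveal in turn which receive the labels $1,\dots,\lceil\sqrt r\rceil$. As long as each revealed label has occurred fewer than $\ell$ times, at least $d/2$ vertices remain. Each of them receives the next label independently with probability at least $1/(2Q)$. They contain $\ell$ disjoint groups of size at least $r/\sqrt L$, and the next label appears in a given group with probability at least $1/(32L^{3/2})\ge e^{-5\sqrt L}$. It thus appears at least $\ell$ times with conditional probability at least $e^{-5\ell\sqrt L}\ge r^{-1/2}$.

It follows that $\Pr(M(d)\ge\ell)\ge1-1/e$, so $\mathbb EM(d)\ge\ell/2$. Passing to a random subset of $d'\le d$ of the vertices gives
\[
\mathbb EM(d')\ge\frac{d'}d\,\mathbb EM(d)\ge\frac{d'\sqrt L}{80r}.
\]
Hence the expected number of selected edges is at least $\sqrt L|E'|/(160r)$. For large $\nu$, some outcome is light and has at least $\sqrt L|E'|/(200r)$ edges.
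\end{proof}

The second lemma uses a theorem of Alon. It is stated in \cite{Alon} with $d$ equal to the average degree. The form below follows because $(\log d)/d$ decreases for $d\ge3$, while Tur\'an's theorem handles average degree below $3$.

\begin{thm}[\cite{Alon}]\label{thm:alon}
There is an absolute constant $c_0>0$ such that the following holds for $d\ge3$. A graph with $M$ vertices and average degree at most $d$, in which every neighborhood induces a $\chi$-colorable graph, has an independent set of size at least
\[
\frac{c_0}{\log(\chi+1)}\cdot\frac{M\log d}{d}.
\]
\end{thm}

\begin{lemma}\label{lem:vertices}
There are absolute constants $C_2,r_0$ such that the following holds for integers $r\ge r_0$ and $\nu\ge\nu_0(r)$. The vertices of any graph $G$ with at most $r^2\nu\log r$ edges can be partitioned into at most $C_2r$ classes, each inducing a graph whose components have at most $\nu$ vertices.
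\end{lemma}
\begin{proof}
For $2\le a\le r$ we need an auxiliary graph $F_a$ with $a\nu$ vertices, at most $50a^2\nu\log a$ edges, girth greater than $r\log r$, and no independent set of size $\nu$. To obtain it, take $G(a\nu,p)$ with $p=50(\log a)/\nu$. The probability that some $\nu$-set spans at most $p\binom\nu2/2$ edges is at most $(ea)^\nu\exp(-p\binom\nu2/8)=o(1)$. With probability $1-o(1)$ the edge bound holds and there are at most $\log\nu$ cycles of length at most $r\log r$. Delete an edge from each of them.

Put the vertices of $G$ of degree above $r\log r$ into $2r$ classes of size at most $\nu$. Put those of degree below $r$ into $r$ independent sets. At most $2r\nu\log r$ vertices remain. We remove further classes one at a time.

Let $V'$ be the current set of remaining vertices. If $|V'|\le r\nu$, we finish with $r$ more classes. Otherwise choose $L\in\{2,4,8,\dots\}$ with $Lr\nu/2<|V'|\le Lr\nu$. Then $L<4\log r$. Put $a=\lceil r/L\rceil\le2r/L$, and split $V'$ into $L^2$ parts of size at most $a\nu$.

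Define a graph $G^*$ on $V'$ by keeping the edges of $G$ between different parts, and placing an induced subgraph of $F_a$ on each part. An independent set of $G^*$ has at most $\nu$ vertices in each part, and spans no edge of $G$ between different parts. It can therefore serve as our next class.

We have $e(G^*)\le201r^2\nu\log r$, so the average degree of $G^*$ is at most $d=804r\log r/L$, and $d\ge r$. The neighborhood of a vertex meets its own part in an independent set. It meets any other part in at most $r\log r$ vertices, which induce a forest. So every neighborhood is $2L^2$-colorable. Theorem~\ref{thm:alon} gives an independent set of size at least
\[
\frac{c_0}{\log(2L^2+1)}\cdot\frac{Lr\nu}2\cdot\frac{\log r}{d}=\Omega\Big(\frac{L^2\nu}{\log L}\Big).
\]
Consequently each value of $L$ is used $O(r(\log L)/L)$ times. The sum over powers of two is $O(r)$.
\end{proof}

It remains to turn these partitions into colorings.
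\Lower*

\subsubsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each part it suffices to prove the two terms separately. Since $D\ge2$, the first term implies the second when $k$ is bounded. So for the second term we may assume that $k$ is large.

\paragraph{Part (i).} Put $\nu=\tau(J)-1$. As $J$ is connected, no $\nu$-light graph contains it.

Let $r=\lfloor k/2\rfloor$, and suppose $e(G)\le r^2(D-1)\nu/2$. At most $r\nu$ vertices have degree at least $r(D-1)$, and their edges are covered by $r$ light graphs. By Vizing's theorem the other edges split into $r(D-1)$ matchings, and hence into $r$ graphs of maximum degree below $D$. None of these $2r\le k$ graphs contains $J$. Thus $\hat R_k(J)=\Omega(k^2Dn)$.

Next let $r$ be the largest power of $2$ with $C_1r\le k$. Lemma~\ref{lem:edges} gives $\hat R_k(J)>r^2\nu\log r=\Omega(k^2n\log k)$.

\paragraph{Part (ii).} Suppose $V(G)$ is partitioned into at most $2^{k-1}$ classes, none of which induces a graph containing $J$. Index the classes by vectors in $\{0,1\}^{k-1}$. Color an edge between two classes by the first coordinate in which their indices differ, and give color $k$ to all edges inside classes. The first $k-1$ colors are bipartite, and $J$ is connected and non-bipartite. So there is no monochromatic $J$, and it is enough to find such a partition.

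Let $r=2^{k-2}$, and suppose $e(G)\le r^2D(n-1)/2$. The vertices of degree at least $rD$ fit into $r$ classes of size at most $n-1$. Partition the other vertices into $r$ classes so as to minimize the number of edges inside classes. Each of these vertices then has fewer than $D$ neighbors in its own class. Thus $\hat R_k(J)=\Omega(4^kDn)$.

Finally, apply Lemma~\ref{lem:vertices} with $r=\lfloor2^{k-1}/C_2\rfloor$ and $\nu=n-1$. It gives $\hat R_k(J)>r^2\nu\log r=\Omega(k4^kn)$.
\end{proof}

\section{Appendix}

The following argument is that of Friedman and Pippenger \cite{FP}.

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Call $X$ \emph{tight} if $|X|\le2s$ and $f_T(X)=0$. By \eqref{eq:slack}, tight sets have size at most $s$. If $X$ and $X'$ are tight, then $f_T$ is non-negative on $X\cup X'$ and on $X\cap X'$, so submodularity shows that $X\cup X'$ is tight.

Suppose that no vertex of $Y=\Gamma_F(\{v\})\setminus V(T)$ is a suitable child. By \eqref{eq:change}, for every $w\in Y$ there is a tight set $X_w$ with $v\notin X_w$ and $w\in\Gamma_F(X_w)$. The union $X$ of these sets, taken to be empty if $Y$ is empty, is tight. It avoids $v$ and satisfies $Y\subseteq\Gamma_F(X)$. Hence
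\[
f_T(X\cup\{v\})=f_T(X)-\big(b-c_T(v)\big)<0.
\]
Since $|X\cup\{v\}|\le s+1\le2s$, this contradicts the goodness of $T$.
\end{proof}

\end{document}
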